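\documentclass[leqno,11pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=1.15in]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\def\p{{\mathbb P}}
\def\z{{\mathbb Z}}
\def\ee{\mathrm{e}}

\begin{document}

\title{Shallow valleys and the maximum local time\\ of Sinai's walk: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Write $\xi^*(n)$ for the largest number of visits that a recurrent random walk in random environment on $\z_+$ makes to one site in $n$ steps. Dembo, Gantert, Peres and Shi proved that the lower limit of $(\log\log\log n)\,\xi^*(n)/n$ is almost surely a positive and finite constant. We give a short, self-contained proof under the same assumptions. We cut the potential into i.i.d.\ valleys whose height is a small fraction of $\log n$. In such a valley the local time is determined by detailed balance, up to an error controlled by Azuma's inequality. The exponential tail of the effective width of a valley comes from one explicit supermartingale.
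\end{abstract}

\section{Introduction}

Consider an environment $\omega=(\omega_x)_{x\ge1}$ of i.i.d.\ random variables in $(0,1)$, with law $P$, and put $\omega_0:=1$. Given $\omega$, the walk $(X_n)$ starts at $0$ and moves from $x\in\z_+$ to $x+1$ with probability $\omega_x$, and to $x-1$ otherwise. Its law is $P_\omega$, and $\p$ is the law of the environment and the walk together. With $\rho_x:=(1-\omega_x)/\omega_x$, we suppose that for some $\delta>0$,
\begin{equation}\label{hyp}
E(\log\rho_1)=0,\qquad \mathrm{Var}(\log\rho_1)>0,\qquad P(\delta\le\omega_1\le1-\delta)=1.
\end{equation}
This is the recurrent regime of Solomon \cite{solomon} and Sinai \cite{sinai}.

The local time and its maximum are $\xi(n,x):=\#\{0\le j\le n: X_j=x\}$ and $\xi^*(n):=\max_x\xi(n,x)$. The upper limit of $\xi^*(n)/n$ is positive \cite{revesz,shi}, and its value was found in \cite{gps}. R\'ev\'esz \cite{revesz} asked how small $\xi^*(n)$ can be. The answer is the following theorem of Dembo, Gantert, Peres and Shi \cite{dgps}.

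\begin{theorem}\label{t:main}
Under \eqref{hyp}, there is a non-random $c\in(0,\infty)$ for which
\[
\liminf_{n\to\infty}\frac{\xi^*(n)}{n/\log\log\log n}=c,\qquad \p\mbox{-a.s.}
\]
\end{theorem}

The proof in \cite{dgps} works with the valleys of record depth of the potential $V(x):=\sum_{i=1}^x\log\rho_i$. It describes them through Skorokhod embedding, localizes the walk in two of them, and compares occupation times with local times by second moment estimates on excursions. Diel \cite{diel} obtains the same rate for the diffusion in a Brownian potential, using the Ray--Knight theorems and localization in four valleys. In both arguments the valleys that matter at time $n$ have height near $\log n$, and one must keep track of whether the particle has had time to settle in them.

We use valleys of height $h$ between $\frac1{20}\log n$ and $\frac1{10}\log n$. The argument then has three parts.
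\begin{itemize}
\item The local times satisfy detailed balance across every edge, with an error of at most $n^{2/3}$. In a valley this shallow the errors remain negligible. So the time spent in the valley is, up to constants, the local time at its bottom multiplied by its \emph{effective width}. This holds however briefly the valley has been visited, and no localization theorem is needed.
\item Take $h=2^k$, so that $\log k\sim\log\log\log n$. The walk sees $O(\log k)$ valleys. Their effective widths are i.i.d.\ with an exponential moment, hence their sum is $O(\log k)$. This gives the lower bound.
\item For infinitely many $k$, the first valley has effective width of order $\log k$ and is followed by a climb that the walk cannot complete. This gives the upper bound.
\end{itemize}

Several ideas are borrowed. The effective width, and the insight that its exponential tail produces the third logarithm, come from \cite{dgps}. So does the plan of obtaining wide valleys by forcing a flat piece of potential and applying L\'evy's Borel--Cantelli lemma. Cutting the potential at successive rises of a fixed height is classical, and is done in \cite{diel} at a height close to $\log n$. The proportionality between local time and reversible measure near the bottom of a valley is established by means of excursions in \cite{andreoletti,dgps,gps}; we derive it from the standard martingale which shows that occupation measures are nearly invariant. The supermartingale in Section \ref{subs:width} is in the spirit of the martingales of Kennedy \cite{kennedy} and Az\'ema and Yor \cite{ay}. Adding a concave correction to a linear function, as we do there, is also a familiar device; see \cite[Appendix A]{dw}. The zero--one law, which \cite{dgps} takes from Gantert and Shi \cite{gs}, is proved here directly. We do not recover the two-valley localization theorem of \cite{dgps}.

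Apart from recurrence and the fact that a centered non-degenerate random walk is unbounded in both directions, we use only textbook tools. Two of them are as follows. Azuma's inequality \cite{azuma} says that a sum of $m$ martingale differences, each bounded by $1$ in modulus, exceeds $t>0$ in modulus with probability at most $2\ee^{-t^2/(2m)}$. L\'evy's Borel--Cantelli lemma \cite[Section 12.15]{williams} says that events $E_i$ adapted to a filtration $(\mathcal G_i)$ almost surely occur infinitely often if $\sum_iP(E_{i+1}\mid\mathcal G_i)=\infty$ almost surely.

Section \ref{s:valleys} concerns the environment alone. Section \ref{s:particle} contains the estimates on the walk, and Section \ref{s:proof} deduces Theorem \ref{t:main}.

\section{Valleys of a fixed height}\label{s:valleys}

The potential $V$ is a centered random walk with $V(0)=0$. Its steps $\Delta_x:=\log\rho_x$ are bounded in modulus by $C:=\log\frac{1-\delta}{\delta}$. Let $(\mathcal F_x)$ be its natural filtration, and set
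\[
m_x:=\min_{0\le y\le x}V(y),\qquad Y_x:=V(x)-m_x,
\]
so that $Y_{x+1}=(Y_x+\Delta_{x+1})^+$.

\subsection{Definition and first properties}

Fix a height $h>2C$. Let $\eta_0:=0$ and
\[
\eta_j:=\inf\Big\{x>\eta_{j-1}:\ V(x)-\min_{\eta_{j-1}\le y\le x}V(y)\ge h\Big\},\qquad j\ge1.
\]
These are finite stopping times. The $j$-th \emph{valley} is the integer interval $I_j:=[\eta_{j-1},\eta_j)$. Its \emph{bottom} $b_j$ is the last minimizer of $V$ on $I_j$, and its \emph{effective width} is
\[
\Lambda_j:=\sum_{x\in I_j}\ee^{V(b_j)-V(x)}\ \ge 1 .
\]
By the strong Markov property, the strings of steps $(\Delta_x,\ \eta_{j-1}<x\le\eta_j)$, $j\ge1$, are i.i.d. By construction,
\begin{equation}\label{shallow}
V(z)-V(y)<h\quad\mbox{for all } y\le z \mbox{ in } I_j,\qquad\mbox{and}\qquad V(\eta_j)\ge V(b_j)+h.
\end{equation}
Call the $j$-th valley \emph{rising} if $V(b_j)>V(\eta_{j-1})-h/2$. In that case
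\begin{equation}\label{rising}
V(\eta_j)>V(\eta_{j-1})+h/2.
\end{equation}

Let $q$ be the probability that $V$ enters $[h,\infty)$ before $(-\infty,-h/2]$. Optional stopping gives $0\le q(h+C)-(1-q)h/2$, so $q\ge1/4$. The same applies to $-V$. Thus, for either sign,
\begin{equation}\label{ruin}
P\big(\pm V \mbox{ enters } [h,\infty) \mbox{ before } (-\infty,-h/2]\big)\ge 1/4.
\end{equation}

\begin{lemma}\label{l:basic}
Each valley is rising with probability at least $1/4$. Moreover, $E\eta_1\le(h+C)^2/v$, where $v:=E[(\Delta_1^+)^2]>0$.
\end{lemma}

\noindent{\it Proof.} The first claim follows from \eqref{ruin}, since $V(x)\ge h$ implies $\eta_1\le x$. For $y\ge0$ and real $d$ we have $((y+d)^+)^2\ge y^2+2yd+(d^+)^2$. Hence $Y_x^2-vx$ is a submartingale, and $vE(\eta_1\wedge x)\le EY_{\eta_1\wedge x}^2\le(h+C)^2$. Let $x\to\infty$.\hfill$\Box$

\subsection{Tails of the effective width}\label{subs:width}

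\begin{proposition}\label{p:width}
There are constants $\lambda,M,\varepsilon\in(0,\infty)$ such that for all $h>2C$ and $t\ge0$,
\begin{align}
E\,\ee^{\lambda\Lambda_1}&\le M,\label{upper}\\
P(\Lambda_1\ge\varepsilon t)&\ge\ee^{-t}.\label{lower}
\end{align}
\end{proposition}

\noindent{\it Proof of \eqref{upper}.} Put $B:=1+C+\ee^{C/2}$ and $f(y):=y+B-\ee^{-y/2}$. On $[-C,\infty)$ we have $f(y)\ge\max(1,y)$ and $f'(y)\le B$. By Jensen's inequality, $\kappa:=E\ee^{-\Delta_1/2}-1>0$. Hence $\lambda:=\kappa\inf_{y\ge0}\ee^{y/2}/f(y)$ is positive, and for $y\ge0$,
\[
Ef(y+\Delta_1)=f(y)-\kappa\ee^{-y/2}\le f(y)(1-\lambda\ee^{-y})\le f(y)\exp(-\lambda\ee^{-y}).
\]
The function $F(y,z):=f(y)\ee^{\lambda z}$ therefore satisfies
\begin{equation}\label{step}
EF(y+\Delta_1,\,z+\ee^{-y})\le F(y,z),\qquad y,z\ge0.
\end{equation}
It also satisfies
\begin{equation}\label{reflect}
F(0,\ee^{-d}z)\le F(-d,z)+\ee^Bd,\qquad 0\le d\le C,\quad z\ge0.
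\end{equation}
Indeed, on $[0,d]$ the derivative of $s\mapsto F(s-d,\ee^{-s}z)$ is, with $w:=\lambda\ee^{-s}z\ge0$,
\[
\ee^w\big(f'(s-d)-wf(s-d)\big)\le\ee^w(B-w)\le\ee^B.
\]

Now let $Z_x:=\sum_{0\le y<x}\ee^{m_x-V(y)}$, so that $Z_0=0$ and $Z_{\eta_1}=\Lambda_1$. With $d:=m_x-m_{x+1}\in[0,C]$, we have
\[
Y_{x+1}=Y_x+\Delta_{x+1}+d,\qquad Z_{x+1}=\ee^{-d}(Z_x+\ee^{-Y_x}),
\]
and $Y_{x+1}=0$ whenever $d>0$. So \eqref{reflect} gives
\[
F(Y_{x+1},Z_{x+1})\le F(Y_x+\Delta_{x+1},\,Z_x+\ee^{-Y_x})+\ee^B(Y_{x+1}-Y_x-\Delta_{x+1}).
\]
Taking conditional expectations and using \eqref{step}, we see that
\[
F(Y_x,Z_x)-\ee^BY_x\quad\mbox{is a supermartingale.}
\]
Stop it at $\eta_1\wedge x$, where $Y\le h+C$, and let $x\to\infty$. Since $f(Y_{\eta_1})\ge h$, Fatou's lemma yields
\[
h\,E\ee^{\lambda\Lambda_1}\le EF(Y_{\eta_1},Z_{\eta_1})\le B+\ee^B(h+C).
\]
Dividing by $h>2C$ proves \eqref{upper}.

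\medskip
\noindent{\it Proof of \eqref{lower}.} Let $G$ be the event that $V$ enters $[h,\infty)$ before it returns to $(-\infty,0]$. For an integer $\ell\ge0$, let $G_\ell:=G\cap\{V\le2C\mbox{ on }[0,\ell]\}$. Put $p:=\min\{P(\Delta_1>0),P(\Delta_1<0)\}\in(0,\frac12]$.

With probability at least $p^\ell$, each of the first $\ell$ steps of $V$ is positive if it starts at a level $\le C$, and negative otherwise. Then $V(1),\dots,V(\ell)\in(0,2C]$. If in addition the path $V(\ell+\cdot)-V(\ell)$ belongs to $G$, then $G_\ell$ occurs. Hence $P(G_\ell)\ge p^\ell P(G)$.

We have $b_1=x$ exactly when $x<\eta_1$, $Y_x=0$, and $V(x+\cdot)-V(x)$ belongs to $G$. If this path belongs to $G_\ell$, then the sites $x,\dots,x+\ell$ lie in $I_1$, and each contributes at least $\ee^{-2C}$ to $\Lambda_1$. By the Markov property,
\[
P\big(\Lambda_1\ge(\ell+1)\ee^{-2C}\big)\ge\sum_{x\ge0}P(x<\eta_1,\,Y_x=0)\,P(G_\ell)\ge p^\ell\sum_{x\ge0}P(b_1=x)=p^\ell.
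\]
Take $\ell:=\lfloor t/\log(1/p)\rfloor$ and $\varepsilon:=\ee^{-2C}/\log(1/p)$.\hfill$\Box$

\subsection{Valleys of dyadic heights}

From now on $h=2^k$, where $k\ge2$ is an integer with $2^k>2C$. We suppress the dependence of $h$, $\eta_j$, $I_j$, $b_j$ and $\Lambda_j$ on $k$. Let $J_k$ be the first $j\ge42$ such that the $42$ valleys numbered $j-41,\dots,j$ are all rising. Set
\[
a_k:=\eta_{J_k-42},\qquad r_k:=\eta_{J_k},\qquad S_k:=\Lambda_1+\dots+\Lambda_{J_k}.
\]
By \eqref{rising},
\begin{equation}\label{barrier}
V(r_k)-V(a_k)\ge21h.
\end{equation}
Finally, with $\varepsilon$ as in \eqref{lower}, let
\[
E_k:=\{\Lambda_1\ge\varepsilon\log k,\mbox{ and the valleys numbered }2,\dots,43\mbox{ are rising}\}.
\]

\begin{lemma}\label{l:env}
There is a constant $A<\infty$ such that, $P$-almost surely,

{\rm(i)} $r_k\le h^3$ and $S_k\le A\log k$ for all large $k$;

{\rm(ii)} $E_k$ occurs for infinitely many $k$.
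\end{lemma}

\noindent{\it Proof.} (i) Let $N:=42\lceil2\cdot4^{42}\log k\rceil$. Independence of the valleys, Lemma \ref{l:basic}, \eqref{upper} and Markov's inequality give
\begin{gather*}
P(J_k>N)\le(1-4^{-42})^{N/42}\le k^{-2},\qquad P(\eta_N>h^3)=O(2^{-k}\log k),\\
P(\Lambda_1+\dots+\Lambda_N>A\log k)\le M^Nk^{-\lambda A}.
\end{gather*}
For $A$ large, all three bounds are summable in $k$, and the Borel--Cantelli lemma applies.

(ii) By \eqref{lower} and Lemma \ref{l:basic}, $P(E_k)\ge4^{-42}/k$. Let $\sigma_k$ be the stopping time $\eta_{43}$ at height $h=2^k$, so that $E_k\in\mathcal F_{\sigma_k}$. Put $h':=2^{k+8}$. By \eqref{shallow}, $V$ rises by at most $h+C$ within each $[\eta_{j-1},\eta_j]$. Hence
\[
Y_x\le43(h+C)<h'/2,\qquad x\le\sigma_k .
\]
In particular $\sigma_k<\sigma_{k+8}$. Define
\[
\theta:=\inf\{x\ge\sigma_k:Y_x=0\},\qquad D:=\{Y_x<h'\mbox{ for all }x\le\theta\}\in\mathcal F_\theta .
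\]
The event $D$ occurs if $V(\sigma_k+\cdot)-V(\sigma_k)$ enters $(-\infty,-h']$ before $[h'/2,\infty)$. Thus $P(D\mid\mathcal F_{\sigma_k})\ge1/4$ by \eqref{ruin}.

On $D$, the site $\theta$ lies in the first valley of height $h'$, and $V(\theta)=m_\theta$. So starting the construction of the valleys of height $h'$ from $\theta$ instead of $0$ changes none of the points $\eta_j,b_j$ with $j\ge1$, and can only decrease $\Lambda_1$. Therefore $E_{k+8}$ occurs if $D$ occurs and $V(\theta+\cdot)-V(\theta)$ belongs to $E_{k+8}$. The strong Markov property at $\theta$ gives
\[
P(E_{k+8}\mid\mathcal F_{\sigma_k})\ge\frac{P(E_{k+8})}4\ge\frac{4^{-43}}{k+8}.
\]
Apply L\'evy's Borel--Cantelli lemma along the multiples of $8$.\hfill$\Box$

\section{The particle and its local time}\label{s:particle}

It is convenient to work with $u_n(x):=\omega_x\,\xi(n,x)$. Note that $\delta\,\xi(n,x)\le u_n(x)\le\xi(n,x)$.

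\subsection{Detailed balance and confinement}

\begin{lemma}\label{l:balance}
$\p$-almost surely, for all large $n$ and all $x,b\in\z_+$,
\begin{equation}\label{balance}
\big|u_n(x)-\ee^{V(b)-V(x)}u_n(b)\big|\le n^{2/3}\sum_{x\wedge b\,\le\, z\,<\,x\vee b}\ee^{V(z)-V(x)}.
\end{equation}
\end{lemma}

\noindent{\it Proof.} Fix $\omega$ and $z\in\z_+$, and let $g_j:=\mathbf 1_{\{X_j>z\}}$. Then
\[
E_\omega(g_{j+1}\mid X_0,\dots,X_j)=g_j+\omega_z\mathbf 1_{\{X_j=z\}}-(1-\omega_{z+1})\mathbf 1_{\{X_j=z+1\}}.
\]
Summing over $0\le j\le n$ shows that $g_{n+1}-u_n(z)+\rho_{z+1}u_n(z+1)$ is a sum of $n+1$ martingale differences, each bounded by $1$. By Azuma's inequality,
\[
P_\omega\big(|u_n(z)-\rho_{z+1}u_n(z+1)|>n^{2/3}\big)\le2\exp\Big(-\frac{(n^{2/3}-1)^2}{2(n+1)}\Big).
\]
This event is empty for $z>n$, so the probabilities are summable over all pairs $(n,z)$. Hence almost surely, for all large $n$ and all $z$,
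\[
\big|\ee^{V(z)}u_n(z)-\ee^{V(z+1)}u_n(z+1)\big|\le n^{2/3}\ee^{V(z)}.
\]
Sum over $x\wedge b\le z<x\vee b$ and divide by $\ee^{V(x)}$.\hfill$\Box$

\begin{lemma}\label{l:confine}
$\p$-almost surely, for all large $k$, the walk stays in $[0,r_k)$ up to time $\ee^{20h}$.
\end{lemma}

\noindent{\it Proof.} Fix $\omega$. The function $x\mapsto\sum_{0\le y<x}\ee^{V(y)}$ is harmonic for the walk at every $x\ge1$. So the probability of reaching $r_k$ before $a_k$, starting from $a_k+1$, is
\[
\ee^{V(a_k)}\Big/\sum_{a_k\le y<r_k}\ee^{V(y)}\le\ee^{V(a_k)-V(r_k-1)}\le\ee^{C-21h},
\]
by \eqref{barrier}. A walk that reaches $r_k$ by time $\ee^{20h}$ must begin such a crossing at one of the times $1,\dots,\lfloor\ee^{20h}\rfloor$. This has $P_\omega$-probability at most $\ee^{C-h}$, which is summable in $k$.\hfill$\Box$

\subsection{Maximum local time and effective width}

\begin{proposition}\label{p:compare}
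$\p$-almost surely, for all large $k$ and all $n\in[\ee^{10h},\ee^{20h}]$,
\begin{align}
\delta n&\le S_k\,\xi^*(n)+n^{9/10},\label{comp1}\\
\delta\,\xi^*(n)&\le\frac{n+1}{\Lambda_1}+2n^{9/10}\qquad\mbox{if $E_k$ occurs.}\label{comp2}
\end{align}
\end{proposition}

\noindent{\it Proof.} Take $k$ so large that Lemmas \ref{l:env}(i), \ref{l:balance} and \ref{l:confine} apply. Up to time $n$ the walk is confined to $[0,r_k)=I_1\cup\dots\cup I_{J_k}$, which has at most $h^3$ sites.

Say that $x$ \emph{drains to} $b$ if $V(z)\le V(x)+2h$ for every $z$ between $x$ and $b$. If this is so and $x,b<r_k$, then \eqref{balance} gives
\begin{equation}\label{profile}
\big|u_n(x)-\ee^{V(b)-V(x)}u_n(b)\big|\le n^{2/3}h^3\ee^{2h}\le n^{9/10}h^{-3}.
\end{equation}
The last inequality holds for large $k$, since $n^{7/30}\ge\ee^{7h/3}\ge h^6\ee^{2h}$.

Every $x\in I_j$ drains to $b_j$. Indeed, by \eqref{shallow}, $V(z)<V(x)+h$ if $x\le z\le b_j$, and $V(z)<V(b_j)+h\le V(x)+h$ if $b_j\le z\le x$. Summing \eqref{profile} over all sites of the first $J_k$ valleys, we obtain
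\[
\delta n\le\sum_{x<r_k}u_n(x)\le\sum_{j\le J_k}\Lambda_j\,u_n(b_j)+n^{9/10},
\]
and \eqref{comp1} follows. Summing over $I_1$ only, we obtain
\begin{equation}\label{first}
\Lambda_1\,u_n(b_1)\le\sum_{x\in I_1}u_n(x)+n^{9/10}\le n+1+n^{9/10}.
\end{equation}

Suppose now that $E_k$ occurs, so that $J_k\le43$. We claim that every $x<r_k$ drains to $b_1$ and has $V(x)\ge V(b_1)$. We already know this for $x\in I_1$, so let $x\in I_j$ with $2\le j\le43$. By \eqref{rising} we have $V(\eta_1)\le\dots\le V(\eta_{j-1})$. By \eqref{shallow}, $V<V(b_1)+h\le V(\eta_1)$ on $[b_1,\eta_1)$, and $V<V(\eta_{i-1})+h$ on each $I_i$. Consequently
\[
V(z)<V(\eta_{j-1})+h\qquad\mbox{for } b_1\le z\le x.
\]
As the $j$-th valley is rising, we also have $V(x)>V(\eta_{j-1})-h/2>V(b_1)$. This proves the claim.

By the claim and \eqref{profile}, $\delta\,\xi^*(n)\le\max_{x<r_k}u_n(x)\le u_n(b_1)+n^{9/10}$. Together with \eqref{first} and $\Lambda_1\ge1$, this gives \eqref{comp2}.\hfill$\Box$

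\section{Proof of Theorem \ref{t:main}}\label{s:proof}

Write $\varphi(n):=n/\log\log\log n$ and $L:=\liminf_n\xi^*(n)/\varphi(n)$. The intervals $[\ee^{10h},\ee^{20h}]$ with $h=2^k$ cover all large $n$, and $\log\log\log n\sim\log k$ uniformly on them. Thus \eqref{comp1} and Lemma \ref{l:env}(i) give the first inequality below, while \eqref{comp2} and Lemma \ref{l:env}(ii) give the second:
\begin{equation}\label{bounds}
\frac\delta A\le L\le\frac1{\delta\varepsilon},\qquad\p\mbox{-a.s.}
\end{equation}

To show that $L$ is constant, we first check that any fixed site is negligible. By \eqref{bounds}, $n^{2/3}=o(\xi^*(n))$. Hence for fixed $x$ and $b$, Lemma \ref{l:balance} gives $\limsup_n\xi(n,x)/\xi^*(n)\le\delta^{-1}\ee^{V(b)-V(x)}$. Since $\inf_bV(b)=-\infty$, it follows that for each fixed $K\ge1$,
\begin{equation}\label{negligible}
t_n:=\sum_{x<K}\xi(n,x)=o(\xi^*(n)),\qquad\p\mbox{-a.s.}
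\end{equation}

Now realize the walk by means of i.i.d.\ uniform variables $U_{x,i}$ on $[0,1]$, independent of $\omega$: on its $i$-th visit to $x$, it steps to the right if and only if $U_{x,i}\le\omega_x$. The families $\zeta_x:=(\omega_x,U_{x,1},U_{x,2},\dots)$, $x\ge0$, are independent. Erase from $(X_n)$ all terms smaller than $K$. By recurrence, what remains is almost surely an infinite path. It starts at $K$ and obeys the same rule, except that a step to the left from $K$ is replaced by a pause at $K$. Its maximum local time $\xi_K^*(\cdot)$ is therefore a function of $(\zeta_x)_{x\ge K}$.

By \eqref{negligible}, for large $n$ the maximum defining $\xi^*(n)$ is attained in $[K,\infty)$, so that $\xi^*(n)=\xi_K^*(n-t_n)$. Moreover $n-t_n\sim n$, and $n-t_n$ has increments $0$ or $1$, so it runs through all large integers. Since $\varphi(n-t_n)\sim\varphi(n)$, we conclude that
\[
L=\liminf_{n\to\infty}\frac{\xi_K^*(n)}{\varphi(n)},\qquad\p\mbox{-a.s.}
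\]
Thus, for every $K$, the variable $L$ agrees almost surely with a function of $(\zeta_x)_{x\ge K}$. By Kolmogorov's zero--one law it is almost surely equal to a constant $c$, and $0<c<\infty$ by \eqref{bounds}.\hfill$\Box$

\end{document}
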